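\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cs}{\mathbin{\#}}
\newcommand{\wtX}{\widetilde X}

\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Circle surgery and knotted configurations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Kim and Ruberman that a configuration of two surfaces in a $4$--manifold can be smoothly knotted in infinitely many ways, with no effect on its topological type or on either component. The examples come from one surgery on a circle in the complement of two lines in $\CP^2$. An equivariant version proves their theorem on exotic actions of $\Z_m\oplus\Z_n$, without assuming that $m$ and $n$ are coprime.
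\end{abstract}

\maketitle

\section{Introduction}

By a configuration in a $4$--manifold we mean a union of closed embedded surfaces, its components, that meet in transverse double points. Kim and Ruberman~\cite{KR} showed that a configuration can be smoothly knotted in a way that is seen neither by homeomorphisms nor by the components taken one at a time. We prove their theorem using only connected sum and surgery on a circle.

\begin{thm}\label{t:config}
The manifold $X=\CP^2\cs E(3)\cs(S^2\times S^2)$ contains smooth configurations $\Sigma^{(r)}=\Sigma^{(r)}_1\cup\Sigma^{(r)}_2$, $r\geq1$, each consisting of two spheres that meet in one point, such that whenever $r\neq s$:
\begin{enumerate}
\item no diffeomorphism of $X$ takes $\Sigma^{(r)}$ to $\Sigma^{(s)}$;
\item some diffeomorphism of $X$ takes $\Sigma_1^{(r)}$ to $\Sigma_1^{(s)}$;
\item some diffeomorphism of $X$ takes $\Sigma_2^{(r)}$ to $\Sigma_2^{(s)}$;
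\item some homeomorphism of $X$ takes $\Sigma^{(r)}$ to $\Sigma^{(s)}$.
\end{enumerate}
\end{thm}

\begin{remark}
The maps in (2)--(4) preserve the orientations of $X$ and of the surfaces concerned, while (1) allows maps that reverse orientations or exchange the components. So the statement includes all of~\cite[Theorem~1]{KR}. The homeomorphisms can be taken isotopic to the identity (Remark~\ref{r:isotopy}). The theorem in~\cite{KR} does not specify $X$. Its proof also gives examples in $\CP^2$ and $S^2\times S^2$, which our method does not.
\end{remark}

The idea is that a meridian of a pair of lines in $\CP^2$ is essential in the complement of the pair, and trivial in the complement of either line. We do surgery on this circle and then sum with an exotic elliptic surface $Y_r$. In the complement of one line the surgery is a stabilization, which makes the $Y_r$ diffeomorphic. The exterior of the pair is $(D^2\times S^2)\cs Y_r$, from which $Y_r$ can be recovered.

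The proof in~\cite{KR} is based on a variant of rim surgery~\cite{FS:surfaces}. It requires calculations of fundamental groups, $s$--cobordisms built by non-simply-connected surgery, relative Seiberg--Witten invariants with the rim surgery formula, and results on twist-spun knots. We need none of these. The deep inputs to Theorem~\ref{t:config} are Freedman's classification of closed simply connected $4$--manifolds, with the annulus theorem, and the fact that logarithmic transforms of different multiplicities are not diffeomorphic. The stabilization result that we use is proved below.

The closest earlier work concerns disjoint spheres. Auckly, Kim, Melvin and Ruberman~\cite[Theorem~B]{AKMR} use corks and handle calculus to find smoothly distinct links whose components are even smoothly isotopic. We borrow from their introduction the principle of distinguishing spheres by an exotic summand that a further summand destroys. Combined with the Mandelbaum--Moishezon theorem that simply connected elliptic surfaces dissolve after summing with $\CP^2$ (see~\cite{Moishezon}), that principle quickly gives a version of Theorem~\ref{t:config} with no double point. Bais, Benyahia, Malech and Torres~\cite{BBMT} obtain related links by circle surgeries on fiber sums of knot surgery manifolds, and they also use the fact that one surgery removes the exotic behavior. What we add is the pair of lines. It produces intersecting components from a single surgery, with no need for corks, fiber sums or the dissolution theorem.

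In Section~\ref{S:actions} we carry out the construction equivariantly.

\begin{thm}\label{t:action}
Let $m,n$ be positive integers with $mn>1$. Some closed simply connected $4$--manifold carries infinitely many smooth actions of $\Z_m\oplus\Z_n$ of standard type, any two of which are conjugate by a homeomorphism but not by a diffeomorphism. If $m,n>1$, the singular set of each is a pair of spheres meeting in two points.
\end{thm}

For coprime $m$ and $n$, the existence of such actions is~\cite[Theorems~2 and~7.1]{KR}, which followed the semi-free examples of Fintushel, Stern and Sunukjian~\cite{FSS}. Our proof adapts Ue's construction~\cite{Ue} of free actions from exotic manifolds and rational homology $4$--spheres. See Sung~\cite{Sung} for other non-free exotic actions on connected sums.

\medskip
\noindent\textbf{Conventions:} Manifolds are smooth and oriented, and corners are rounded. The maps that we construct preserve orientation. If $Y$ is closed, then $Y^\circ$ is the complement of an open ball in $Y$, and $U\cs Y$ is formed by replacing a ball in the interior of $U$ with $Y^\circ$. This ball always misses the surfaces under discussion.

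\section{Surgery on circles}\label{S:surgery}

Given a framed circle $\gamma$ in a $4$--manifold $U$, let $U_\gamma$ be the result of replacing its neighborhood $S^1\times B^3$ with $D^2\times S^2$. We recall two elementary facts from Wall~\cite{Wall}; see also~\cite[\S5.2]{GS}.
\begin{itemize}
\item[(W1)] If $U$ is simply connected, then $U_\gamma\cong U\cs S$, where $S$ is one of the two $S^2$--bundles over $S^2$.
\item[(W2)] If $U$ is closed, simply connected and not spin, then $U\cs S\cong U\cs(S^2\times S^2)$ for both bundles $S$.
\end{itemize}

The next lemma goes back to Moishezon~\cite{Moishezon}. The proof is the round handle argument of Baykur and Sunukjian~\cite{BS}.

\begin{lemma}\label{l:round}
Let $V$ be a solid torus, and let $V'$ be obtained by an integral Dehn surgery on its core. Let $C$ be a $4$--manifold with boundary $S^1\times\partial V$. Then $Y=C\cup(S^1\times V)$ and $Y'=C\cup(S^1\times V')$ contain framed circles $\delta$ and $\delta'$ with $Y_\delta\cong Y'_{\delta'}$.
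\end{lemma}

\begin{proof}
The Dehn surgery is effected by attaching a $4$--dimensional $2$--handle $h$. Hence $(Y\times[0,1])\cup(S^1\times h)$ is a cobordism from $Y$ to $Y'$. Cutting $S^1$ into a $0$--handle and a $1$--handle cuts $S^1\times h$ into a $5$--dimensional $2$--handle and a $3$--handle. The level between these two handles is obtained from $Y$ by surgery on a circle. Seen from the top, the $3$--handle is a $2$--handle, so the same level is obtained from $Y'$ by surgery on a circle.
\end{proof}

\section{Examples}\label{S:examples}

Let $E(3)$ be the simply connected elliptic surface with a section that has Euler characteristic $36$ and signature $-24$, with a fibration containing a cusp fiber~\cite[Chapter~3]{GS}. Write a neighborhood of a regular fiber as $T^2\times D^2=S^1\times V$, and let $C$ be its closed complement. For $r\geq1$, let $V_r$ be the result of $r$--framed Dehn surgery on the core of $V=S^1\times D^2$, and set
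\[
Y_r=C\cup(S^1\times V_r),\qquad Z=E(3)\cs(S^2\times S^2).
\]
The meridian of the solid torus $V_r$ winds $r$ times around $\partial D^2$, so $Y_r$ is the logarithmic transform $E(3)_r$ of multiplicity $r$. The following classical result is the only use of gauge theory in the proof of Theorem~\ref{t:config}.

\begin{theorem}[{\cite{FM}; see~\cite[Corollary~3.3.7]{GS}}]\label{t:elliptic}
If $r\neq s$, then $E(3)_r$ and $E(3)_s$ are not diffeomorphic.
\end{theorem}

\begin{lemma}\label{l:Y}
Each $Y_r$ is simply connected and not spin, with $b_2=34$ and signature $-24$. For either $S^2$--bundle $S$ over $S^2$, we have $Y_r\cs S\cong Z$.
\end{lemma}

\begin{proof}
Since $E(3)$ is simply connected, $\pi_1(C)$ is normally generated by a meridian of the fiber. This meridian bounds a disk in $C$, namely the part of the section lying in $C$. So $\pi_1(C)=1$. As $\pi_1(S^1\times V_r)$ is generated by loops in the boundary, $\pi_1(Y_r)=1$. By additivity, $Y_r$ has the Euler characteristic and signature of $E(3)$. Since $16$ does not divide $24$, Rokhlin's theorem shows that neither manifold is spin. The last assertion now follows from Lemma~\ref{l:round}, by applying (W1) and (W2) to both $E(3)$ and $Y_r$.
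\end{proof}

\subsection{A pair of lines}

Let $L_1,L_2$ be distinct lines in $\CP^2$, and put $L=L_1\cup L_2$. Choose closed tubular neighborhoods $N_i$ of the $L_i$ that are plumbed together at the double point, and set $N=N_1\cup N_2$. The closed complement $B_i$ of $N_i$ is a $4$--ball. Taking $L_1$ to be the line at infinity, we may identify $B_1$ with a round ball in $\C^2$ that meets $L_2$ in a flat disk. The exterior $E=B_1\cap B_2$ of $L$ is the exterior of this disk, so $E\cong S^1\times B^3$. Let $\gamma$ be the core of $E$, with the product framing. Then
\begin{equation}\label{e:exterior}
E_\gamma\cong D^2\times S^2 .
\end{equation}

\begin{definition}
The configuration $(X_r,L)$ is given by $X_r=N\cup(E_\gamma\cs Y_r)$.
\end{definition}

\begin{proposition}\label{p:components}
For each $r\geq 1$ and each $i\in\{1,2\}$, there is a diffeomorphism $\varphi_{r,i}\colon X_r\to\CP^2\cs Z$ that is the identity on $N_i$.
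\end{proposition}

\begin{proof}
The surgery and the connected sum both take place inside the ball $B_i$, and $B_i\cs Y_r=Y_r^\circ$. Thus $X_r$ is obtained from $\CP^2$ by replacing $B_i$ with $A^\circ$, where $A$ is the result of surgery on a circle in $Y_r$. By (W1) and Lemma~\ref{l:Y}, $A\cong Z$. By the disk theorem, there is then a diffeomorphism $A^\circ\to Z^\circ$ that is the identity on the boundary. Extend it by the identity on $N_i$.
\end{proof}

\section{Topological type}\label{S:top}

The manifolds $X_r$ differ only in a simply connected summand that misses $L$, so they can be compared using the classification of closed manifolds.

\begin{proposition}\label{p:top}
For all $r,s$, there is a homeomorphism $Y_r^\circ\to Y_s^\circ$ that is the identity on the boundary. Hence there is a homeomorphism $X_r\to X_s$ that is the identity on $N$.
\end{proposition}

\begin{proof}
By Lemma~\ref{l:Y}, the intersection forms of $Y_r$ and $Y_s$ are odd and indefinite, with the same rank and signature. So they are isomorphic. By Freedman's theorem~\cite{Freedman}, closed simply connected smooth $4$--manifolds with isomorphic forms are homeomorphic. The topological disk theorem, a consequence of Quinn's annulus theorem~\cite{Quinn:ends}, lets us make the homeomorphism the identity on the chosen balls. Remove these balls, and extend by the identity over the rest of $X_r$.
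\end{proof}

\section{Smooth type}\label{S:smooth}

We distinguish the configurations by filling in their exteriors.

\begin{proposition}\label{p:smooth}
If there is a diffeomorphism $f\colon X_r\to X_s$, of either orientation, with $f(L)=L$, then $r=s$.
\end{proposition}

\begin{proof}
By uniqueness of tubular neighborhoods, applied at the double point and then along the two components, we may assume that $f(N)=N$. By~\eqref{e:exterior}, $f$ restricts to a diffeomorphism
\[
(D^2\times S^2)\cs Y_r\longrightarrow(D^2\times S^2)\cs Y_s .
\]
Every diffeomorphism of $S^1\times S^2$ extends over $S^1\times B^3$~\cite{LP}, and $(D^2\times S^2)\cup(S^1\times B^3)=S^4$. Gluing $S^1\times B^3$ to both sides therefore gives a diffeomorphism $Y_r\to Y_s$. It preserves orientation because both signatures are $-24$. By Theorem~\ref{t:elliptic}, $r=s$.
\end{proof}

\subsection{The infinite family}

It remains to place the configurations in one manifold.

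\begin{proof}[Proof of Theorem~\ref{t:config}]
We have $X=\CP^2\cs Z$. Define $\Sigma_i^{(r)}=\varphi_{r,2}(L_i)$, so that $(X,\Sigma^{(r)})\cong(X_r,L)$. Then (1) is Proposition~\ref{p:smooth} and (4) is Proposition~\ref{p:top}. For every $r$, the diffeomorphism $\varphi_{r,1}\circ\varphi_{r,2}^{-1}$ takes $\Sigma_1^{(r)}$ to $L_1$, and $\Sigma_2^{(r)}$ is equal to $L_2$. This gives (2) and (3).
\end{proof}

\begin{remark}\label{r:isotopy}
Since $X$ is the sum of $S^2\times S^2$ and a closed simply connected manifold with indefinite form, every automorphism of its intersection form is induced by a diffeomorphism~\cite{Wall}. After moving each $\Sigma^{(r)}$ by a diffeomorphism, which does not affect (1)--(4), we may thus assume that the homeomorphism taking $\Sigma^{(1)}$ to $\Sigma^{(r)}$ acts trivially on homology. By Perron~\cite{Perron} and Quinn~\cite{Quinn:isotopy}, such a homeomorphism is topologically isotopic to the identity.
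\end{remark}

\section{Group actions}\label{S:actions}

Let $G=\Z_m\oplus\Z_n$ act on $\C^2$, with $\Z_m$ multiplying the first coordinate by $m$th roots of unity and $\Z_n$ multiplying the second by $n$th roots of unity. Following~\cite{KR}, an action has \emph{standard type} if it has this form near its fixed points. The linear action on $S^4=\C^2\cup\{\infty\}$ is an example. If $m,n>1$, its singular set consists of the two coordinate spheres, which meet at $0$ and $\infty$. We will alter this action away from its singular set.

To tell the resulting actions apart we need two standard facts about Seiberg--Witten invariants. For a closed $4$--manifold $A$ with $b_1=0$ and $b_2^+>1$, let $\beta(A)$ be the number of classes in $H^2(A;\Q)$ of the form $c_1(\mathfrak s)$, where $\mathfrak s$ is a $\mathrm{Spin}^c$ structure with $\mathrm{SW}_A(\mathfrak s)\neq0$.
\begin{itemize}
\item[(S1)] The basic classes of $Y_r=E(3)_r$ are the multiples of one primitive class by the odd integers $k$ with $|k|\leq 2r-1$ (\cite{FS:blowdown}; see~\cite[\S3.3]{GS}). So $\beta(Y_r)=2r$.
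\item[(S2)] If $Q$ is a rational homology $4$--sphere, then $\mathrm{SW}_{Q\cs A}(\mathfrak t\cs\mathfrak s)=\mathrm{SW}_A(\mathfrak s)$ for all $\mathrm{Spin}^c$ structures $\mathfrak t$ on $Q$ and $\mathfrak s$ on $A$ (\cite[\S1]{Ue}, \cite[Theorem~1 and its corollary]{Froyshov}). So $\beta(Q\cs A)=\beta(A)$.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{t:action}]
By symmetry we may assume that $n>1$. Let $F\subset S^4$ be the union of the free orbits. Thus $F=\C^*\times\C^*$ if $m>1$, and $F=\C\times\C^*$ if $m=1$. The map $(z,w)\mapsto(z^m,w^n)$ identifies $U=F/G$ with an open subset of
\[
\C\times\C^*\cong S^1\times\R^3\subset S^1\times S^3 .
\]
The circle $\{1\}\times S^1\subset F$ projects to a loop in $U$ representing $n$ times a generator of $\pi_1(S^1\times S^3)$. Perturb this loop to an embedded circle $\alpha\subset U$, and give $\alpha$ any framing.

Since $\alpha$ lifts to a closed loop in the regular cover $F$, its preimage consists of $mn$ disjoint framed circles, freely permuted by $G$. Do surgery on all of them in $S^4$, equivariantly. Then choose a ball in $U_\alpha$, and replace each of its $mn$ lifts with a copy of $Y_r^\circ$. The result is a closed smooth $G$--manifold $\wtX_r$, in which the space of free orbits is $U_\alpha\cs Y_r$. A neighborhood of the singular set is unchanged, so the action has standard type.

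By (W1), the surgeries turn $S^4$ into a connected sum of $mn$ sphere bundles $S_j$. Lemma~\ref{l:Y} gives
\[
\wtX_r\cong(S_1\cs Y_r)\cs\cdots\cs(S_{mn}\cs Y_r)\cong Z\cs\cdots\cs Z .
\]
So all the actions can be transported to one simply connected manifold. Using the homeomorphism of Proposition~\ref{p:top} on each copy of $Y_r^\circ$, and the identity elsewhere, we get an equivariant homeomorphism $\wtX_r\to\wtX_s$. The following claim finishes the proof.

\medskip
\noindent\textbf{Claim:} If a diffeomorphism $\wtX_r\to\wtX_s$, of either orientation, conjugates the actions up to an automorphism of $G$, then $r=s$.

\medskip
\noindent\textbf{Proof of claim.}
The manifold $Q=(S^1\times S^3)_\alpha$ has fundamental group $\Z_n$ and Euler characteristic $2$, so it is a rational homology sphere. It contains $U_\alpha$ as an open subset. The given map induces a diffeomorphism between the spaces of free orbits, and hence a smooth embedding
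\[
Y_r^\circ\subset U_\alpha\cs Y_r\cong U_\alpha\cs Y_s\subset Q\cs Y_s .
\]
Capping off the complement of the image with a ball, we obtain a closed manifold $Q'$ with $Q\cs Y_s\cong Q'\cs(\pm Y_r)$. Comparing Betti numbers shows that $Q'$ is a rational homology sphere. Comparing signatures then shows that the sign is $+$. By (S1) and (S2),
\[
2s=\beta(Q\cs Y_s)=\beta(Q'\cs Y_r)=2r .\qedhere
\]
\end{proof}

\end{document}
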